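\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\epsilon}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Assumption}[Theorem]{Assumptions}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of global existence for a degenerate haptotaxis model\\ of cancer invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhigun, Surulescu, and Uatay showed that a haptotaxis PDE-ODE system whose diffusion degenerates with both the cell and the tissue density has global weak solutions. We give a short, self-contained proof of their theorem by means of a position-jump approximation with a single parameter. The proof uses no theory of parabolic equations and works on any bounded open set.
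\end{abstract}

\section{Introduction}\label{intro}

Invading tumor cells crawl along the fibers of the extracellular matrix. They move partly at random and partly towards denser tissue (haptotaxis), and they cannot move where there are no fibers. Zhigun, Surulescu, and Uatay \cite{ZSU} described this by a PDE-ODE system in which the diffusion coefficient vanishes together with the cell density $c$ or the tissue density $v$. They proved that it has global weak solutions in every space dimension. Three difficulties arise:
\begin{itemize}
\item[(i)] one needs globally solvable approximations that retain the entropy structure;
\item[(ii)] the entropy controls $\nabla c$ only with a weight that vanishes with $v$;
\item[(iii)] on $\{v=0\}$ there is no smoothing at all, yet the term $c^2$ has to pass to the limit there.
\end{itemize}
In \cite{ZSU}, point (i) is handled by a parabolic regularization with four parameters, solved with Amann's theory, maximal regularity, and $L^\infty$ bounds for linear equations. For (ii), both the space and the time derivatives of $\ln(1+v^{\frac12}c)$ are estimated. For (iii), the initial tissue density is modified by a Lusin-type theorem, interior gradient bounds are derived on its zero set, and the parameters are removed one after another.

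We are not aware of another proof. The go-or-grow extension \cite{ZSH} builds on the same construction. Perthame and Villa \cite{PV} study a related degenerate model and also estimate the time derivative of a weighted cell density. Their stability theorem identifies the limit of the reaction term on the set where tissue is present. Degeneracies prescribed as functions of position are treated in \cite{WS,Heihoff}.

Here we replace the cell flux by jumps of length at most $\e$, with rates governed by the \emph{smaller} of the tissue densities at the two ends of the jump. The approximating problem is then an ODE in a Banach space, which settles (i). No cell enters or leaves the tissue-free set, so on that set the approximations are explicit logistic curves, which settles (iii). For (ii), a monotonicity argument allows us to work with the time derivative of $c$ itself, which the equation provides.

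Several ingredients are taken from earlier work. The entropy is that of \cite{ZSU}, with predecessors in \cite{CPZ,SSW}. The idea of estimating combinations of $v^{\frac12}$ and $c$, and the splitting behind \eqref{split} below, also come from \cite{ZSU}. Jump models for taxis are classical \cite{OS} and serve in \cite{ZSU} as a formal motivation. Nonlocal approximations of diffusion are the subject of \cite{AMRT}, entropy-preserving ones for cross-diffusion appear in \cite{DM}, and upwind fluxes are used in \cite{Filbet,EHS}. Our two auxiliary lemmata adapt arguments from \cite{BBM} and \cite{Lions,Moussa}; for the combination of the latter with monotonicity see \cite{Moussa,ACM}. What we add is the choice of jump rates, which preserves the entropy inequality and isolates the tissue-free set at the same time. No result from these papers is used without proof.

{\it Sections \ref{model}--\ref{problem}} contain the model, the notation, and the theorem. We solve the jump model in {\it Section \ref{aproxi}}, estimate its solutions in {\it Section \ref{apriori}}, and let $\e\to0$ in {\it Section \ref{existence}}. Some comments follow in {\it Section \ref{discuss}}. The two lemmata on difference quotients are proved in the {\it Appendix}.

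\section{The model}\label{model}

For positive constants $\kappa_c,\kappa_v,\mu_c,\eta,\mu_v,\lambda$, the system of \cite{ZSU} is
\begin{subequations}\label{hapto}
\begin{alignat}{2}
&\partial_t c=\nabla\cdot\left(\frac{\kappa_c vc}{1+vc}\nabla c-\frac{\kappa_v c}{(1+v)^2}\nabla v\right)+\mu_cc(1-c-\eta v)\quad&&\text{in }\R^+\times\Omega,\label{c}\\
&\partial_t v=\mu_vv(1-v)-\lambda vc&&\text{in }\R^+\times\Omega,\label{v}\\
&\frac{\kappa_c vc}{1+vc}\partial_\nu c-\frac{\kappa_v c}{(1+v)^2}\partial_\nu v=0&&\text{on }\R^+\times\partial\Omega,\\
&c(0)=c_0,\quad v(0)=v_0&&\text{in }\Omega.
\end{alignat}
\end{subequations}
Throughout we write
\[
w:=v^{\frac12},\qquad g(w):=\frac{w}{1+w^2},\qquad \psi(w):=2\arctan w.
\]
On $[0,1]$ we have $0\le g\le\frac12$ and $1\le\psi'\le2$. Moreover,
\begin{equation}\label{gpsi}
\frac w2\,\psi'(w)=g(w),\qquad g(w)\nabla\psi(w)=\frac{\nabla v}{(1+v)^2}.
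\end{equation}

\section{Basic notation and functional spaces}\label{not}

Let $\Omega\subset\R^N$ be bounded and open. We write $(a,b):=\int_\Omega ab\,dx$ and $\|\cdot\|$ for the norm of $L^2(\Omega)$. The pairing between $(W^{1,\infty}(\Omega))'$ and $W^{1,\infty}(\Omega)$ is $\langle\cdot,\cdot\rangle$. On the unit ball $B\subset\R^N$ we use the measure $dm:=(N+2)|B|^{-1}dz$, so that
\begin{equation}\label{mom}
\int_B(z\cdot p)(z\cdot p')\,dm=p\cdot p'\qquad\text{for all }p,p'\in\R^N.
\end{equation}
We set $X:=\Omega\times B$, with measure $dx\,dm$, as well as $Q_T:=(0,T)\times\Omega$ and $X_T:=(0,T)\times X$. Functions on $\Omega$ are also regarded as functions on $X$.

For $\e\in(0,1)$ define $\sigma:X\to X$ by
\[
\sigma(x,z):=\begin{cases}(x+\e z,-z)&\text{if the segment }[x,x+\e z]\text{ lies in }\Omega,\\ (x,z)&\text{otherwise.}\end{cases}
\]
This map exchanges the two ends of a jump. It is a measure-preserving involution. Put
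\[
a^*:=a\circ\sigma,\qquad Da:=\frac{a^*-a}{\e}.
\]
We need the following elementary facts:
\begin{alignat}{2}
&\frac2\e\int_Xq\varphi=-\int_Xq\,D\varphi&&\text{for bounded }q,\varphi\text{ with }q^*=-q,\label{ibp}\\
&\|Da\|_{L^2(X)}\le\|\nabla a\|&&\text{for }a\in H^1(\Omega),\label{DH1}\\
&|D\varphi|\le\|\nabla\varphi\|_\infty,\quad D\varphi\underset{\e\to0}{\to}z\cdot\nabla\varphi\ \text{ a.e.}\qquad&&\text{for }\varphi\in W^{1,\infty}(\Omega),\label{DLip}\\
&a_\e^*\underset{\e\to0}{\to}a\ \text{ in }L^2(X_T)&&\text{if }a_\e\underset{\e\to0}{\to}a\text{ in }L^2(Q_T).\label{star}
\end{alignat}
Indeed, \eqref{ibp} follows from $\int_Xq\varphi=-\int_Xq\varphi^*$. For smooth $a$, the quotient $Da$ is either zero or $\int_0^1z\cdot\nabla a(x+s\e z)\,ds$. Jensen's inequality, a shift in $x$, and \eqref{mom} then give \eqref{DH1}, and the general case follows by density. Property \eqref{DLip} holds because $\varphi$ is locally Lipschitz and differentiable a.e. Finally, \eqref{star} follows from the invariance of the measure under $\sigma$ and the continuity of translations in $L^2$.

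\section{Problem setting and main result}\label{problem}

\begin{Assumption}[Initial data]\label{ini}~
\begin{enumerate}
\item $c_0\ge0$ and $c_0\ln c_0\in L^1(\Omega)$;
\item $0\le v_0\le1$ and $w_0:=v_0^{\frac12}\in H^1(\Omega)$.
\end{enumerate}
\end{Assumption}

The notion of solution is that of \cite[Definition 4.2]{ZSU}.

\begin{Definition}[Weak solution]\label{Defweak}
Let $c\ge0$ and $0\le v\le1$ be functions on $\R_0^+\times\Omega$, and let $w=v^{\frac12}$. The pair $(c,v)$ is a global weak solution of \eqref{hapto} if, for every $T>0$:
\begin{enumerate}
\item $c\in L^2(Q_T)$ and $\partial_tc\in L^1(0,T;(W^{1,\infty}(\Omega))')$;
\item $w\in L^\infty(0,T;H^1(\Omega))$ and $\partial_tw\in L^2(Q_T)$;
\item $\ln(1+wc)\in L^{\frac43}(0,T;W^{1,\frac43}(\Omega))$ and
\[
J:=\frac{wc}{1+vc}\Big((1+wc)\nabla\ln(1+wc)-c\nabla w\Big)\in L^1(Q_T);
\]
\item a.e. in $(0,T)$ and for all $\varphi\in W^{1,\infty}(\Omega)$,
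\[
\langle\partial_tc,\varphi\rangle=-\left(\kappa_cJ-\frac{\kappa_vc}{(1+v)^2}\nabla v,\nabla\varphi\right)+\big(\mu_cc(1-c-\eta v),\varphi\big);
\]
\item equation \eqref{v} holds a.e. in $Q_T$;
\item $c(0)=c_0$ and $v(0)=v_0$.
\end{enumerate}
\end{Definition}

\begin{Remark}[Interpretation]
For regular $c$, the field $J$ equals $\frac{vc}{1+vc}\nabla c$. Condition 6 refers to the time-continuous representatives provided by conditions 1 and 2.
\end{Remark}

\begin{Theorem}[Global existence]\label{maintheo}
Let $N\in\N$, let $\Omega\subset\R^N$ be bounded and open, and let $\kappa_c,\kappa_v,\mu_c,\eta,\mu_v,\lambda>0$. Under Assumptions \ref{ini}, system \eqref{hapto} has a global weak solution in the sense of Definition \ref{Defweak}.
\end{Theorem}

This contains the main theorem of \cite{ZSU}, which assumes in addition that $\Omega$ is a smooth domain, $c_0\not\equiv0$, and $v_0\not\equiv0,1$.

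\begin{Remark}[Notation]
Constants $C_i$ may depend on the coefficients, $N$, $\Omega$, and the initial data, and on $T$ where indicated. They never depend on $\e$.
\end{Remark}

\section{Approximating problems}\label{aproxi}

In this section and the next, $\e$ is fixed and $(c,w)$ denotes the approximate solution. For a function $a$ on $\Omega$, let $a_\flat$ be its value at the end of the jump with less tissue and $a_\sharp$ its value at the other end:
\[
(a_\flat,a_\sharp):=\begin{cases}(a,a^*)&\text{where }w\le w^*,\\ (a^*,a)&\text{where }w>w^*.\end{cases}
\]
In particular, $w_\flat=\min\{w,w^*\}$. In both cases one has
\begin{equation}\label{prod}
D(ab)=a_\flat Db+b_\sharp Da,\qquad Da\,Db=\e^{-2}(a_\sharp-a_\flat)(b_\sharp-b_\flat).
\end{equation}
With $\hat c:=\max\{c,c^*\}$, we define the jump rate $k$, the flux $q$, and the reaction term $f$ by
\[
k:=\frac{\kappa_cw_\flat^2\hat c}{1+w_\flat^2\hat c}+\kappa_vg(w_\flat)\big(\psi(w^*)-\psi(w)\big)_+,\qquad q:=\frac{k^*c^*-kc}{\e},\qquad f:=\mu_cc(1-c-\eta w^2).
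\]
The approximating problem is
\begin{subequations}\label{jump}
\begin{align}
&\partial_tc=\frac2\e\int_Bq\,dm+f,\label{ce}\\
&\partial_tw=\frac w2\big(\mu_v(1-w^2)-\lambda c\big),\label{we}\\
&c(0)=c_{0\e}:=\min\{\max\{c_0,\e\},\e^{-1}\},\qquad w(0)=w_0.
\end{align}
\end{subequations}
Here we have fixed Borel representatives with $0\le c_0<\infty$ and $0\le w_0\le1$ everywhere. Note that neither the tissue equation nor its initial value has been regularized. Let $\mathcal B$ be the Banach space of bounded Borel functions on $\Omega$ with the supremum norm.

\begin{Lemma}[Approximate solutions]\label{Lemex}
Problem \eqref{jump} has a solution $(c,w)\in C^1([0,\infty);\mathcal B^2)$ with $0\le w\le1$ and $\inf_{Q_T}c>0$ for all $T$. At every $x$ with $v_0(x)=0$,
\begin{equation}\label{logistic}
c(t,x)=\frac{c_{0\e}(x)e^{\mu_ct}}{1+c_{0\e}(x)(e^{\mu_ct}-1)}.
\end{equation}
\end{Lemma}

\begin{proof}
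The right-hand side of \eqref{jump} is Lipschitz on bounded subsets of the open set $\{\inf c>0\}\subset\mathcal B^2$. The Picard--Lindel\"of theorem gives a maximal solution in this set. By \eqref{we}, $w$ is $w_0$ times an exponential, and $\partial_t(1-w)\ge-\frac{\mu_v}2w(1+w)(1-w)$. Hence $0\le w\le1$, and so $0\le k\le\kappa_c+\kappa_v$. With $K:=2(N+2)(\kappa_c+\kappa_v)\e^{-2}$ we obtain
\[
-\Big(K+\mu_c\eta+\mu_c\sup_\Omega c\Big)c\le\partial_tc\le(K+\mu_c)\sup_\Omega c.
\]
On bounded time intervals, the Gronwall lemma bounds $c$ first from above and then away from zero. Thus the solution is global.

If $v_0(x)=0$, then $w(t,x)=0$ for all $t$. Hence $w_\flat=0$ and $k=k^*=0$ at $(t,x,z)$ for every $z$. Equation \eqref{ce} at $x$ reduces to $\partial_tc=\mu_cc(1-c)$, which gives \eqref{logistic}.
\end{proof}

Since $q^*=-q$, identity \eqref{ibp} yields
\begin{equation}\label{weake}
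(\partial_tc,\varphi)=-\int_Xq\,D\varphi+(f,\varphi)\qquad\text{for all }\varphi\in\mathcal B.
\end{equation}
Distinguishing the cases $w\le w^*$ and $w>w^*$, we can write the flux as
\begin{equation}\label{flux}
q=\kappa_cAG-\kappa_vg(w_\flat)c_\flat D\psi(w),\qquad A:=\frac{w_\flat\hat c}{(1+w_\flat^2\hat c)^{\frac12}}\le\hat c^{\frac12},\qquad G:=\frac{w_\flat Dc}{(1+w_\flat^2\hat c)^{\frac12}}.
\end{equation}

\section{A priori estimates}\label{apriori}

All bounds come from one entropy inequality. Set $R:=\big(c_\sharp(1-ww^*)\big)^{\frac12}Dw$.

\begin{Lemma}[Entropy estimate]\label{Lement}
For every $T>0$,
\begin{equation}\label{ent}
\sup_{t\in[0,T]}\int_X(Dw)^2+\int_{X_T}(G^2+R^2)+\int_{Q_T}c^2\ln(e+c)\le C_1(T).
\end{equation}
\end{Lemma}

\begin{proof}
We abbreviate $\psi=\psi(w)$ and $H(c):=c\ln c-c+1\ge0$. By the mean value theorem, $\hat c\,Dc\,D\ln c\ge(Dc)^2$, so $AG\,D\ln c\ge G^2$. Since $c_\flat\ln(c_\sharp/c_\flat)\le c_\sharp-c_\flat$ and $\psi_\sharp\ge\psi_\flat$, the second identity in \eqref{prod} gives $c_\flat\,D\ln c\,D\psi\le Dc\,D\psi$. Choosing $\varphi=\ln c$ in \eqref{weake} and using \eqref{flux}, we get
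\begin{equation}\label{e1}
\frac d{dt}\int_\Omega H(c)+\kappa_c\int_XG^2\le\kappa_v\int_Xg(w_\flat)\,Dc\,D\psi+(f,\ln c).
\end{equation}

Next, \eqref{gpsi} and \eqref{we} give $\partial_t\psi=\mu_vg(w)(1-w^2)-\lambda g(w)c$. We apply $D$, use the product rule in \eqref{prod}, and multiply by $D\psi$:
\[
\frac12\partial_t(D\psi)^2=\mu_vD\big(g(w)(1-w^2)\big)D\psi-\lambda g(w_\flat)\,Dc\,D\psi-\lambda c_\sharp\,Dg(w)\,D\psi.
\]
The first term on the right is at most $C_2(D\psi)^2$, because $g(w)(1-w^2)$ is Lipschitz on $[0,1]$ and $|Dw|\le|D\psi|$. For the last term, we have
\[
Dg(w)=\frac{1-ww^*}{(1+w^2)(1+(w^*)^2)}\,Dw\qquad\text{and}\qquad Dw\,D\psi\ge(Dw)^2,
\]
so that $c_\sharp\,Dg(w)\,D\psi\ge\frac14R^2$. Therefore,
\begin{equation}\label{e2}
\frac12\frac d{dt}\int_X(D\psi)^2+\frac\lambda4\int_XR^2\le-\lambda\int_Xg(w_\flat)\,Dc\,D\psi+C_2\int_X(D\psi)^2.
\end{equation}

When we add $\kappa_v/\lambda$ times \eqref{e2} to \eqref{e1}, the mixed terms cancel. Also, $f\ln c\le C_3-\frac{\mu_c}2c^2\ln(e+c)$ for all $c>0$ and $w\in[0,1]$. Hence $E:=\int_\Omega H(c)+\frac{\kappa_v}{2\lambda}\int_X(D\psi)^2$ satisfies
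\[
E'+\kappa_c\int_XG^2+\frac{\kappa_v}4\int_XR^2+\frac{\mu_c}2\int_\Omega c^2\ln(e+c)\le C_4(E+1).
\]
As $c_{0\e}$ lies between $c_0$ and $1$, we have $H(c_{0\e})\le H(c_0)$. With \eqref{DH1}, this gives $E(0)\le\int_\Omega H(c_0)+\frac{2\kappa_v}\lambda\|\nabla w_0\|^2$. The Gronwall lemma completes the proof.
\end{proof}

By \eqref{ent}, the functions $c$ and $c^*$, and hence $c_\flat$, $c_\sharp$, and $\hat c$, are bounded in $L^2(X_T)$. From \eqref{flux} and \eqref{we} it follows that
\begin{equation}\label{time}
\|q\|_{L^1(X_T)}+\|f\|_{L^1(Q_T)}+\|\partial_tw\|_{L^2(Q_T)}\le C_5(T).
\end{equation}
Moreover, by \eqref{prod} and $(1+c)(1+c^*)\ge(1+w_\flat^2\hat c)^{\frac12}$,
\begin{equation}\label{aux}
\left|D\frac w{1+c}\right|\le\frac{w_\flat|Dc|}{(1+c)(1+c^*)}+|Dw|\le|G|+|Dw|.
\end{equation}

\section{Global existence for the original problem}\label{existence}

We now prove Theorem \ref{maintheo}. An index $n$ marks the quantities that belong to $\e_n:=2^{-n}$, and letters without an index denote limits. We pass to subsequences without relabeling. By a diagonal argument, one subsequence serves for all $T$.

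By \eqref{ent} and \eqref{time}, we may assume that
\[
c_n\wto c,\quad w_n\wto w,\quad\partial_tw_n\wto\partial_tw\quad\text{in }L^2(Q_T),\qquad G_n\wto G,\quad R_n\wto R\quad\text{in }L^2(X_T).
\]
Then $c\ge0$, $0\le w\le1$, and $w(0)=w_0$. We put $v:=w^2$.

\subsection*{The tissue density}

Lemma \ref{LemA2} with $a_n=u_n=w_n$ gives $\int_{Q_T}(w_n-w)w_n\to0$. Hence $w_n\to w$ in $L^2(Q_T)$, and we may assume convergence a.e. By \eqref{ent} and Lemma \ref{LemA1},
\begin{equation}\label{Dw}
Dw_n\wto z\cdot\nabla w,\qquad D\psi(w_n)\wto z\cdot\nabla\psi(w)\qquad\text{in }L^2(X_T).
\end{equation}
The bound on $Dw_n$ in $L^\infty(0,T;L^2(X))$ is inherited by the weak limit, so \eqref{mom} gives $w\in L^\infty(0,T;H^1(\Omega))$. Since \eqref{we} is affine in $c$, it passes to the limit and holds for $(c,w)$ a.e. Multiplying it by $2w$ gives \eqref{v}. This proves conditions 2 and 5 of Definition \ref{Defweak}, and $v(0)=v_0$.

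For a.e. $x$, the limit equation is a linear ODE for $w(\cdot,x)$ with an integrable coefficient. Consequently,
\begin{equation}\label{pos}
w>0\quad\text{a.e. in }(0,T)\times\{v_0>0\}.
\end{equation}

\subsection*{Strong convergence of the cell density}

By \eqref{weake}, \eqref{DLip}, and \eqref{time}, the functions $(c_n,\varphi)$ are bounded in $W^{1,1}(0,T)$ for each $\varphi\in C_c^\infty(\Omega)$. In view of \eqref{aux}, Lemma \ref{LemA2} applies with $a_n=c_n$ and $u_n=w_n/(1+c_n)$. Thus the last integral in
\[
\int_{Q_T}\frac{w_n(c_n-c)^2}{(1+c)(1+c_n)}=\int_{Q_T}(c_n-c)\frac{w_n}{1+c}-\int_{Q_T}(c_n-c)\frac{w_n}{1+c_n}
\]
tends to zero. So does the first integral on the right, because $w_n$ converges strongly. Along a subsequence, the nonnegative integrand on the left therefore tends to zero a.e. By \eqref{pos}, this forces $c_n\to c$ a.e. in $(0,T)\times\{v_0>0\}$.

In $(0,T)\times\{v_0=0\}$, the sequence $c_n$ converges pointwise by \eqref{logistic}. Hence it converges a.e. in $Q_T$. The functions $c_n^2$ are uniformly integrable by \eqref{ent}, and Vitali's theorem yields
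\begin{equation}\label{strong}
c_n\to c\ \text{ in }L^2(Q_T),\qquad f_n\to f:=\mu_cc(1-c-\eta v)\ \text{ in }L^1(Q_T).
\end{equation}

\subsection*{Identification of the flux}

By \eqref{star}, $c_n^*\to c$ and $w_n^*\to w$ in $L^2(X_T)$, and we may assume convergence a.e. The same then holds for $c_{n\flat},c_{n\sharp},\hat c_n\to c$ and $w_{n\flat}\to w$. Each coefficient below is a continuous function of these quantities and is bounded by $1+\hat c_n$, so it converges strongly in $L^2(X_T)$. Its product with a weakly convergent sequence in $L^2(X_T)$ thus converges weakly in $L^1(X_T)$ to the product of the limits.

First, \eqref{prod} and \eqref{Dw} give
\[
D(w_nc_n)=(1+w_{n\flat}^2\hat c_n)^{\frac12}G_n+c_{n\sharp}Dw_n\wto(1+vc)^{\frac12}G+c\,z\cdot\nabla w\qquad\text{in }L^1(X_T).
\]
Since $w_nc_n\to wc$ in $L^2(Q_T)$, Lemma \ref{LemA1} shows that $wc\in L^1(0,T;W^{1,1}(\Omega))$ and that this limit is $z\cdot\nabla(wc)$. In other words,
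\[
G=z\cdot\Gamma,\qquad\text{where }\ \Gamma:=\frac{\nabla(wc)-c\nabla w}{(1+vc)^{\frac12}}.
\]
Second, the definition of $R_n$ and \eqref{Dw} give $R=(c(1-v))^{\frac12}z\cdot\nabla w$. As $G,R\in L^2(X_T)$, identity \eqref{mom} shows that $\Gamma$ and $(c(1-v))^{\frac12}\nabla w$ belong to $L^2(Q_T)$.

By the chain rule, $(1+wc)\nabla\ln(1+wc)=\nabla(wc)=(1+vc)^{\frac12}\Gamma+c\nabla w$. Using $(1+vc)^{\frac12}\le1+wc$ and $\frac c{1+wc}\le1+c(1-v)$, we obtain
\begin{equation}\label{split}
|\nabla\ln(1+wc)|\le|\Gamma|+|\nabla w|+c^{\frac12}\,(c(1-v))^{\frac12}|\nabla w|.
\end{equation}
The right-hand side lies in $L^{\frac43}(Q_T)$, because $c^{\frac12}\in L^4(Q_T)$. Furthermore, $0\le\ln(1+wc)\le c$ and
\[
J=\frac{wc}{(1+vc)^{\frac12}}\,\Gamma,\qquad|J|\le c^{\frac12}|\Gamma|\in L^{\frac43}(Q_T).
\]
This proves condition 3. Finally, \eqref{flux}, \eqref{Dw}, and \eqref{gpsi} give
\begin{equation}\label{qlim}
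q_n\wto z\cdot\mathbf q\ \text{ in }L^1(X_T),\qquad\mathbf q:=\kappa_cJ-\frac{\kappa_vc}{(1+v)^2}\nabla v\in L^1(Q_T).
\end{equation}

\subsection*{Passing to the limit in the cell equation}

Let $\varphi\in W^{1,\infty}(\Omega)$. By \eqref{DLip}, the coefficients in \eqref{flux} still converge strongly in $L^2(X_T)$ after multiplication by $D\varphi$. Hence, as in \eqref{qlim}, $q_nD\varphi\wto(z\cdot\mathbf q)(z\cdot\nabla\varphi)$ in $L^1(X_T)$. We multiply \eqref{weake} by $\xi\in C^1([0,T])$ with $\xi(T)=0$, integrate by parts in time, and let $n\to\infty$. Using \eqref{mom}, \eqref{strong}, and $c_{0\e_n}\to c_0$ in $L^1(\Omega)$, we arrive at
\[
-\int_0^T\xi'\,(c,\varphi)\,dt-\xi(0)(c_0,\varphi)=\int_0^T\xi\,\langle F,\varphi\rangle\,dt,\qquad\langle F,\varphi\rangle:=-(\mathbf q,\nabla\varphi)+(f,\varphi).
\]
Since $\mathbf q,f\in L^1(Q_T)$, we have $F\in L^1(0,T;(W^{1,\infty}(\Omega))')$. As $\varphi$ and $\xi$ are arbitrary, the identity says that $\partial_tc=F$ and $c(0)=c_0$. This gives conditions 1, 4, and 6, and Theorem \ref{maintheo} is proved.\qed

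\section{Discussion}\label{discuss}

The minimum $w_\flat$ in the jump rate has two roles. It is the weight produced by the product rule \eqref{prod}, which makes the mixed terms in \eqref{e1} and \eqref{e2} cancel. It also switches off every jump that begins or ends in $\{v_0=0\}$. By contrast, the artificial diffusion in \cite{ZSU} carries cells into that set, and its effect has to be removed afterwards. In the present construction neither the shape of $\{v_0=0\}$ nor that of $\partial\Omega$ plays any role.

The proof also shows that, along a subsequence, the position-jump model \eqref{jump} converges strongly in $L^2(Q_T)$ to a solution of \eqref{hapto}. It does not address the uniqueness and boundedness questions raised in \cite{ZSU}.

\appendix
\section{Two lemmata on difference quotients}

Here $(\e_n)$ is a subsequence of $(2^{-n})$, and $Du_n$ is formed with $\e=\e_n$. The first lemma is the usual identification of limits of difference quotients, compare \cite{BBM}.

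\begin{Lemma}[Limits of difference quotients]\label{LemA1}
Let $u_n\wto u$ in $L^2(Q_T)$ and $Du_n\wto\zeta$ in $L^1(X_T)$. Then $u\in L^1(0,T;W^{1,1}(\Omega))$ and $\zeta=z\cdot\nabla u$.
\end{Lemma}

\begin{proof}
Let $\phi\in C_c^\infty(Q_T)$ and $\rho\in L^\infty(B)$. For large $n$, a shift in $x$ gives
\[
\int_{X_T}\rho\phi\,Du_n=\int_{X_T}\rho u_n\,\frac{\phi(t,x-\e_nz)-\phi(t,x)}{\e_n},\qquad\text{hence}\qquad\int_{X_T}\rho\phi\,\zeta=-\int_{X_T}\rho u\,z\cdot\nabla\phi.
\]
The choice $\rho=z_i$ and \eqref{mom} show that $\partial_{x_i}u=\int_Bz_i\zeta\,dm\in L^1(Q_T)$. We can therefore integrate by parts on the right, and $\zeta=z\cdot\nabla u$ follows since $\rho$ and $\phi$ are arbitrary.
\end{proof}

The second lemma is a nonlocal version of a known result on products, see \cite[Lemma 5.1]{Lions} and \cite{Moussa}.

\begin{Lemma}[Weak convergence of products]\label{LemA2}
Let $a_n\wto a$ in $L^2(Q_T)$, and let $(a_n,\varphi)$ be bounded in $W^{1,1}(0,T)$ for each $\varphi\in C_c^\infty(\Omega)$. Let $0\le u_n\le1$ and $\|Du_n\|_{L^2(X_T)}\le L$. Then $\int_{Q_T}(a_n-a)u_n\to0$.
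\end{Lemma}

\begin{proof}
Extend all functions by zero outside $\Omega$ and put $b_n:=a_n-a$. For $r=2^{-j}$, let $M_ru(x)$ be the mean of $u$ over the ball $x+rB$. The operator $M_r$ is symmetric on $L^2(\Omega)$, so
\begin{equation}\label{dec}
\int_{Q_T}b_nu_n=\int_{Q_T}(M_rb_n)u_n+\int_{Q_T}b_n(u_n-M_ru_n).
\end{equation}

Since $W^{1,1}(0,T)$ embeds compactly into $L^2(0,T)$, we have $(b_n,\varphi)\to0$ in $L^2(0,T)$ for $\varphi\in C_c^\infty(\Omega)$. As $b_n$ is bounded in $L^2(Q_T)$, this extends by density to all $\varphi\in L^2(\Omega)$. Taking for $\varphi$ the normalized indicator of $x+rB$, we see that $\|M_rb_n(\cdot,x)\|_{L^2(0,T)}\to0$ for every $x$, and these norms are bounded uniformly in $x$ and $n$. By dominated convergence, the first term on the right of \eqref{dec} tends to zero for fixed $r$.

Let $\Omega_r:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>r\}$. For large $n$, the ratio $l:=r/\e_n$ is an integer, and for $x\in\Omega_r$ and $z\in B$,
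\[
u_n(t,x+rz)-u_n(t,x)=\e_n\sum_{i=0}^{l-1}Du_n(t,x+i\e_nz,z).
\]
Each of the $l$ summands has norm at most $L$ in $L^2((0,T)\times\Omega_r\times B)$. We average in $z$ and use $|u_n-M_ru_n|\le1$ outside $\Omega_r$ to get
\[
\|u_n-M_ru_n\|_{L^2(Q_T)}\le Lr+\big(T|\Omega\setminus\Omega_r|\big)^{\frac12}.
\]
The right-hand side tends to zero with $r$. Letting first $n\to\infty$ and then $r\to0$ in \eqref{dec} proves the claim.
\end{proof}

\end{document}
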